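\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\ty}{\mathit{ty}}
\newcommand{\ft}{\mathit{ft}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\refl}{\mathit{refl}}
\newcommand{\pair}{\mathit{pair}}
\newcommand{\spl}{\mathit{split}}
\newcommand{\ind}{\mathit{ind}}
\newcommand{\unit}{\mathit{unit}}
\newcommand{\coe}{\mathit{coe}}
\newcommand{\app}{\mathit{app}}
\newcommand{\type}{\ \mathrm{type}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\PSh}{\mathrm{PSh}}
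\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ctx}{\mathrm{Ctx}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Cat}{\mathbf{Cat}_\infty}
\newcommand{\LEX}{\mathbf{Lex}_\infty}
\newcommand{\Fr}{\mathbf{Fr}}
\newcommand{\Un}{\mathbf{Univ}}
\newcommand{\Doc}{\mathbf{Doc}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rep}[1]{\langle #1 \rangle}

\begin{document}

\title{A classification of dependent type theories up to Morita equivalence}
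\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which kinds of structured $\infty$-categories have a dependent type theory as an internal language, and we show that this theory is unique up to Morita equivalence.
A doctrine is a finitary structure on finitely complete $\infty$-categories for which adjoining a global element of an object amounts to slicing over it.
We prove that the models of a type theory form a doctrine whenever they carry the usual left semi-model structure,
and that the localization of the category of such theories at Morita equivalences is dual to the $\infty$-category of doctrines.
The same holds for the category of all extensions of one finite theory with an interval.
As an application, we find a judgmental equality which cannot be traded for finitely many propositional rules.
\end{abstract}

\maketitle

\section{Introduction}

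A type theory is an internal language of a class of structured $\infty$-categories if the localization of its category of models is equivalent to the $\infty$-category formed by this class.
Kapulkin and Lumsdaine \cite{KL} conjectured such equivalences for finitely complete $\infty$-categories and for locally Cartesian closed ones, and proposed an extension to elementary $\infty$-toposes.
The first case was settled in \cite{KS,NU} and the second in \cite{Cherradi}.
Proofs of versions of the third have recently appeared in \cite{Maruyama,ElTop}.
Each of these theorems is about a single theory.

Different theories can be compared by means of Morita equivalences, which were introduced by Isaev \cite{Isaev}.
He calls a theory \emph{semi-model} if the natural classes of maps between its models form a left semi-model structure.
Informally, this says that all operations of the theory respect identifications and equivalences.
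A map between such theories is a Morita equivalence exactly when it induces a Quillen equivalence.
Isaev also made Morita equivalences into the weak equivalences of a model structure on theories with an interval type.
Later work \cite{Boc20,Boc23,KLi} mostly asks whether a given map is a Morita equivalence.
We consider all theories at once and answer the following questions:
\begin{itemize}
\item Which structures on finitely complete $\infty$-categories have an internal language?
\item If two theories are internal languages of the same structure, must they be related syntactically?
\item Which $\infty$-category is presented by type theories and Morita equivalences?
\end{itemize}

Let $\LEX$ be the $\infty$-category of small finitely complete $\infty$-categories.
By a \emph{doctrine} we mean a presentable $\infty$-category $\cD$ with a functor $U : \cD \to \LEX$ which has two properties.
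First, $U$ is conservative and preserves limits and filtered colimits.
Second, if we freely adjoin to $M \in \cD$ a global element of an object $A$ of $UM$, then the underlying $\infty$-category of the result is the slice $UM_{/A}$.
The second property is an analogue of Lambek's functional completeness \cite{Lambek}.
Neither of them mentions syntax.
Our main result, Theorem~\ref{thm:main}, says that the models of a semi-model theory form a doctrine, and that this gives an equivalence of $\infty$-categories
\[ \{ \text{semi-model theories} \}[\text{Morita equivalences}^{-1}] \ \simeq\ \{ \text{doctrines} \}^\op. \]
Here theories are stable under substitution and have identity types, $\Sigma$-types, and a unit type, whose computation rules may be merely propositional.
Apart from that, they can have arbitrary operations and judgmental equalities.

Thus a structure has a semi-model internal language if and only if it is a doctrine.
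Two such languages of the same doctrine are joined by a span of Morita equivalences, and every functor between doctrines comes from a translation of suitable languages.
We also describe a finite theory $\BB_I$ with judgmental computation rules and an interval, all extensions of which are semi-model.
The equivalence holds for the category of these extensions too.
This makes the existence statement explicit: if a structure is specified by a list of rules, then we obtain its internal language by adding these rules to $\BB_I$.
The classification can also be used to tell theories apart.
We show that the extension of $\BB_I$ by a judgmental involution is not Morita equivalent to any extension by finitely many rules without judgmental equalities.

The closest earlier works are those of Nguyen and Uemura \cite{NU} and of Bocquet \cite{Boc22}.
The former introduces $\infty$-type theories and identifies the one corresponding to $\LEX$, a result that we use.
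The latter studies homotopy invariance of theories under the name of external univalence and suggests that such theories should present $\infty$-type theories.
We prove that a semi-model theory does present one and, conversely, that every $\infty$-type theory of the appropriate form has a contractible space of presentations.
The key step is to show that freely generated $\infty$-categorical syntax is an ordinary category.
Uemura \cite{UemuraNorm} obtained results of this kind by normalization.
We instead exhibit the syntax as a retract of a category of simplicial presheaves.
The use of such presheaves for strictification follows \cite{GK,Shulman,NU}, and the idea of obtaining computation rules from lifting properties is due to \cite{AW}.

Section~\ref{sec:theories} contains the definitions.
In section~\ref{sec:free}, we prove the coherence theorem and a general localization lemma.
Section~\ref{sec:univalent} is about the $\infty$-type theories that we need, and section~\ref{sec:semi} relates them to semi-model theories.
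We prove the classification in section~\ref{sec:doctrines} and apply it in section~\ref{sec:examples}.
Section~\ref{sec:conclusion} discusses what remains open.

\section{Type theories and their models}
\label{sec:theories}

In this section we define type theories as special $\infty$-categories and recall the homotopy theory of their models.
We write $\cS$ for the $\infty$-category of spaces and $C^\simeq$ for the core of $C$.
An $\infty$-category is \emph{lex} if it has finite limits, and $\Lex(C,C')$ consists of the functors which preserve them.
Localizations are $\infty$-categorical and are formed in a larger universe when necessary.

\subsection{Frameworks}

We use the functorial approach to type theories of \cite{Uemura,Boc22}.

\begin{defn}
A \emph{framework} is an $\infty$-category $C$ with a terminal object $1$ and a map $\ty : \Tm \to \Ty$ satisfying the following conditions:
\begin{enumerate}
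\item The pullback $\Gamma.A \to \Gamma$ of $\ty$ along every map $A : \Gamma \to \Ty$ exists.
\item The functor $C_{/\Ty} \to C$, $(\Gamma,A) \mapsto \Gamma.A$, has a right adjoint. We denote its value on $Z$ by $PZ \to \Ty$.
\item The maps $\ft_n = P^n(\Ty \to 1)$ and $\ty_n = P^n(\ty)$, $n \geq 0$, have pullbacks along all maps. We call them \emph{basic maps}.
\end{enumerate}
A \emph{morphism} of frameworks is a functor under $\Delta^1$ which preserves the terminal object, pullbacks of basic maps, and the right adjoint in (2).
Small frameworks form an $\infty$-category $\Fr$.
\end{defn}

We have $P1 = \Ty$, and $P$ preserves pullbacks.
The objects $P^n 1$, $P^n \Ty$, and $P^n \Tm$ are the sorts of contexts of length $n$ and of types and terms in such contexts.
A \emph{display map} is a finite composite of equivalences and pullbacks of basic maps.
The functor $P$ preserves display maps.
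Hence the objects $\Gamma$ such that $\Gamma \to 1$ is a display map span a full subframework, the \emph{contextual part} of $C$.
We say that $C$ is \emph{contextual} if it equals its contextual part.
A morphism from a contextual framework lands in the contextual part of its codomain.

\begin{defn}
A \emph{type theory} is a small contextual framework which is equivalent to an ordinary category.
\end{defn}

A natural automorphism of a morphism of type theories is trivial if it is trivial on $\Ty$ and $\Tm$, so type theories form an ordinary category.
For a theory given by inference rules, the objects are the lists of metavariables for types and terms which can serve as the premises of a rule.
The maps are their instantiations up to judgmental equality.
In the notation of \cite{Isaev}, the objects are the pairs in $P_M$.
The existence of $P$ says that every operation is available in every context and commutes with substitution.

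\begin{lem}\label{lem:fr}
The $\infty$-category $\Fr$ is complete and cocomplete.
The forgetful functor $\Fr \to \Cat$ preserves limits and filtered colimits and has a left adjoint.
\end{lem}
\begin{proof}
Each clause in the definition of a framework asks for an object with a universal property, and morphisms preserve these objects.
Mapping spaces in a product, a pullback, or a filtered colimit of $\infty$-categories are computed by the same operation on mapping spaces, so the universal properties are inherited.
This gives limits and filtered colimits.

For the rest, we apply the general adjoint functor theorem \cite{NRS} to the forgetful functor and to the diagonal functors of $\Fr$.
We need solution sets.
Represent a framework $C$ by a quasicategory and let $S \to C$ be a map of simplicial sets.
Our universal properties are expressed by formulas which quantify only over simplices and natural numbers.
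By the L\"owenheim--Skolem theorem, the map factors through a simplicial subset of cardinality at most $|S| + \aleph_0$ which is a framework and whose inclusion preserves and reflects these properties.
For a diagonal functor, take $S$ to be the colimit of the given diagram in $\infty$-categories under $\Delta^1$.
\end{proof}

An \emph{extension problem} in $C$ consists of a display map $X \to Y$, a map $\Gamma \to Y$, maps $\Gamma_k \to \Gamma$ for $1 \leq k \leq m$, and maps $x_k : \Gamma_k \to X$ over $Y$.
Its space of \emph{solutions} is the fiber of
\[ \Map_{/Y}(\Gamma,X) \to \prod_k \Map_{/Y}(\Gamma_k,X) \]
over $(x_k)$.
A solution is an extension of a diagram along an inclusion of finite simplicial sets, so Lemma~\ref{lem:fr} allows us to adjoin one freely.
If $m = 0$ and $X \to Y$ is basic, we call this \emph{adding a rule} with premises $\Gamma$.
Thus a rule introduces a type or a term and no equations.
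If $m > 0$, the new operation is subject to judgmental equalities.
A \emph{cellular extension} is a transfinite composite of additions of rules.
The result of adjoining solutions to a contextual framework is contextual, since the universal property factors its identity through its contextual part.
The initial framework is contextual for the same reason.

A functor on a framework is \emph{exact} if it preserves the terminal object and pullbacks of display maps.
Given a map $M \to N$ of exact functors to $\cS$ and a display map $u : X \to Y$, we have the \emph{gap map}
\[ g_u : M(X) \to M(Y) \times_{N(Y)} N(X). \]
It is a composite of pullbacks of gap maps of basic maps.
We call $M \to N$ a \emph{cover} if $g_u$ is surjective on $\pi_0$ for all basic maps $u$, and hence for all display maps.
A morphism $F$ of frameworks is a \emph{cover} if $\Map(\Gamma,-) \to \Map(F\Gamma,F-)$ is a cover for every $\Gamma$.
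For type theories, these are the trivial fibrations of \cite{Isaev}.

For a basic map $E \to D$, the transformation $(C_{/E})^\simeq \to (C_{/D})^\simeq$ is corepresented by a map between compact objects of $\Fr$.
Additions of rules are the pushouts of these maps, and covers are the morphisms with the right lifting property with respect to them.

\subsection{Base theories}

Let $\BB$ be the cellular extension of the initial framework by the following rules, in which some evident premises are omitted:
\[ \frac{a, a' : A}{\Id(a,a') \type} \qquad \frac{a : A}{\refl(a) : \Id(a,a)} \]
\[ \frac{x : A, y : \Id(a,x) \vdash Q \type \qquad q : Q[a,\refl(a)] \qquad h : \Id(a,a')}{J(Q,q,h) : Q[a',h]} \]
\[ \frac{x : A \vdash B \type}{\Sigma(A,B) \type} \qquad \frac{a : A \qquad b : B[a]}{\pair(a,b) : \Sigma(A,B)} \]
\[ \frac{z : \Sigma(A,B) \vdash Q \type \qquad x : A, y : B \vdash q : Q[\pair(x,y)] \qquad c : \Sigma(A,B)}{\spl(Q,q,c) : Q[c]} \]
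\[ \top \type \qquad \unit : \top \qquad \frac{z : \top \vdash Q \type \qquad q : Q[\unit] \qquad c : \top}{\ind(Q,q,c) : Q[c]} \]
It also has three propositional computation rules, which postulate terms of types
\[ \Id(J(Q,q,\refl(a)),q), \quad \Id(\spl(Q,q,\pair(a,b)),q[a,b]), \quad \Id(\ind(Q,q,\unit),q). \]

For every basic map $d : E \to D$, we define an object of homotopies $H_d$ and a factorization of the diagonal
\[ E \xrightarrow{r_d} H_d \xrightarrow{(\partial_0,\partial_1)} E \times_D E \]
whose second map is a display map.
For $d = \ty_0$, it is the object of tuples $(A,a,a',h)$ with $h : \Id(a,a')$.
For $d = \ft_0$, it is the object of pairs of types $A$, $A'$ together with terms
\begin{gather*}
x : A \vdash f : A', \qquad y : A' \vdash g : A, \qquad y : A' \vdash g' : A, \\
x : A \vdash p : \Id(g[f],x), \qquad y : A' \vdash p' : \Id(f[g'],y).
\end{gather*}
The maps $r_d$ are given by $\refl$ and by the identity equivalence.
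For the other basic maps, we apply $P^n$.

The framework $\BB_I$ has the same formation and introduction rules as $\BB$.
Each of its three eliminators is adjoined as a solution of the extension problem which says that the computation rule holds judgmentally.
We then adjoin a closed type $I$, terms $0, 1 : I$, and an operation
\[ \frac{i : I \vdash A \type \qquad j, k : I \qquad a : A[j]}{\coe(A,j,k,a) : A[k]} \qquad \text{with } \coe(A,j,j,a) \equiv a. \]
Let $\II = 1.I$.
Finally, for $d = \ty_0$ and $d = \ft_0$, we adjoin a map $\kappa_d : H_d \times \II \to H_d$ with
\[ \partial_0 \kappa_d(h,i) \equiv \partial_0 h, \qquad \kappa_d(h,0) \equiv r_d \partial_0 h, \qquad \kappa_d(h,1) \equiv h. \]
This is an extension problem for the display map $\partial_0$ with $m = 2$.
It joins every identification and every equivalence to the trivial one by a family over $I$.
The theory $\BB_I$ is modelled on the interval theory of \cite{IsaevModels}, with $\kappa$ in place of path types and weak univalence.

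Theorem~\ref{thm:coherence}, whose proof applies to every stage of these constructions, shows that all the stages are ordinary categories.
So $\BB$ and $\BB_I$ are the type theories presented by these rules in the usual sense.
There is a morphism $\BB \to \BB_I$ which interprets the propositional computation rules by $\refl$.

\subsection{Models and Morita equivalences}

Let $T$ be a type theory under $\BB$.
Exact functors $T \to \cS$ form a presentable $\infty$-category $\Mod_\infty(T)$.
A \emph{model} of $T$ is an exact functor with values in sets, and $\Mod(T)$ is the category of models.
Thus a model consists of sets of contexts, types, and terms with the operations of $T$.
We write $\rep{\Gamma}$ for the functor corepresented by $\Gamma$.
Let
\[ \cI = \{ \rep{d} : \rep{D} \to \rep{E} \}, \qquad \cJ = \{ \rep{\partial_0} : \rep{E} \to \rep{H_d} \}, \]
where $d : E \to D$ ranges over the basic maps.
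The maps with the right lifting property with respect to $\cI$ are the covers.
We call $\cI$-cell complexes \emph{cellular models}.

\begin{lem}\label{lem:ind}
Every $\cI$-cell complex in $\Mod_\infty(T)$ is a filtered colimit of corepresentable functors.
In particular, cell complexes in $\Mod_\infty(T)$ and in $\Mod(T)$ coincide.
\end{lem}
\begin{proof}
The functor $\rep{-}$ sends $1$ to the initial object and pullbacks of display maps to pushouts.
The class of filtered colimits of corepresentables is closed under filtered colimits.
It is closed under attaching a cell because the attaching map factors through a stage of the colimit.
\end{proof}

Two elements of $X(E)$ over the same element of $X(D)$ are \emph{homotopic} if they are the ends of an element of $X(H_d)$.
A map of models $\varphi : X \to Y$ is a \emph{weak equivalence} if, for every basic $d$, every $x \in X(D)$, and every $y \in Y(E)$ over $\varphi x$, there is an element $x' \in X(E)$ over $x$ such that $\varphi x'$ is homotopic to $y$.
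The class $\cW$ of weak equivalences is clearly closed under retracts and filtered colimits.
\emph{Cofibrations} are generated by $\cI$, and \emph{fibrations} are the maps with the right lifting property with respect to $\cJ$.
All models are fibrant since the maps in $\cJ$ have retractions.

\begin{defn}[\cite{Isaev}]
A type theory $T$ under $\BB$ is \emph{semi-model} if these three classes form a left semi-model structure on $\Mod(T)$.
A morphism $f : T \to T'$ under $\BB$ is a \emph{Morita equivalence} if the unit $X \to f^* f_! X$ is a weak equivalence for all cofibrant $X$, where $f^*$ is the restriction functor and $f_!$ is its left adjoint.
\end{defn}

A left semi-model structure satisfies the axioms of a model structure, except that the factorization and lifting axioms for trivial cofibrations are required only when the domain is cofibrant.
Examples are given in \cite{KL,IsaevModels}.
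By Lemma~\ref{lem:ind}, $f$ is a Morita equivalence if and only if all the maps $\rep{\Gamma} \to f^* \rep{f\Gamma}$ are weak equivalences.
We will use the following variant of a criterion from \cite[Section~2]{Isaev}.

\begin{lem}\label{lem:criterion}
Suppose that $\cW$ has the 2-out-of-3 property and contains the relative $\cJ$-cell complexes with cellular domains.
Then $T$ is semi-model.
\end{lem}
\begin{proof}
Covers are fibrations since $\cJ$ consists of cofibrations, and they are weak equivalences since homotopy is reflexive.
Conversely, a fibration in $\cW$ is a cover: we solve a lifting problem up to a homotopy, lift the homotopy, and take its other end.
A relative $\cJ$-cell complex with a cofibrant domain is a retract of one with a cellular domain, so it belongs to $\cW$.
The remaining axioms follow from the small object argument and the retract argument.
\end{proof}

\section{Freely generated frameworks}
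\label{sec:free}

In this section we show that cellular extensions are ordinary type theories and that they can be used to compute localizations.

\subsection{Coherence}

\begin{prop}\label{prop:cover}
For every small contextual framework $C$, there are a type theory $T_C$ and a cover $\pi : T_C \to C$ such that every morphism $\BB_I \to C$ lifts along $\pi$.
\end{prop}
\begin{proof}
Let $\cM$ be the category of simplicial presheaves on a simplicial category equivalent to $C$, with the injective model structure.
It presents $\PSh(C)$ \cite[Proposition~5.1.1.1]{HTT}.
It is a topos and a right proper simplicial model category, and its cofibrations are the monomorphisms.
Choose a fibration $\Tm_0 \to \Ty'$ between fibrant objects which represents the image of $\ty$ under the Yoneda embedding.
Let $K_0$ be an injective object containing $\Tm_0 \amalg 1 \amalg 1$, let $K = K_0^{\mathbb{N}}$, and let $\Tm' = \Tm_0 \times K$.
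Then $K \to 1$ is a trivial fibration, so $\Tm' \to \Ty'$ also represents $\ty$.
Moreover, there are monomorphisms $1 \amalg 1 \to K$ and $\mu : \Tm' \times \Tm' \to K$.

The functor $\cM_{/\Ty'} \to \cM$ given by pullback of $\Tm'$ has a right adjoint $P'$.
It preserves monomorphisms and, by right properness, weak equivalences.
Hence $P'$ is a right Quillen functor whose derived functor is the functor $P$ of $\PSh(C)$.
It follows that the fibrant objects of $\cM$ form a framework in which all display maps are fibrations, and that its localization functor to $\PSh(C)$ is a morphism of frameworks.
Let $T_C$ be its contextual part, which is essentially small.
The Yoneda embedding preserves pullbacks and $P$, so the localization functor restricts to a morphism $\pi : T_C \to C$.

Consider an extension problem in $T_C$ for which $\coprod_k \Gamma_k \to \Gamma$ is a monomorphism in $\cM$.
The restriction map between the simplicial sets of maps to $X$ over $Y$ is then a Kan fibration.
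Since all objects are cofibrant, it models the corresponding map of mapping spaces in $C$.
Thus every solution of the image of the problem in $C$ is equivalent to the image of a solution in $T_C$.
For $m = 0$, this says that $\pi$ is a cover.

We lift a morphism $\BB_I \to C$ one generator at a time, so we only have to arrange that the relevant maps are monomorphisms.
For $J$, $\ind$, and $\coe$, the map $\Gamma_1 \to \Gamma$ is a section of a projection.
For the other generators, note that changing the $K$-component of a map to $\Tm'$ does not change its homotopy class over $\Ty'$.
So we can choose the lift of $\pair(a,b)$ with $K$-component $\mu(a,b)$, and the lifts of $0$ and $1$ with $K$-components given by $1 \amalg 1 \to K$.
The first choice makes the map for $\spl$ a monomorphism, and the second does this for $\kappa_d$.
\end{proof}

\begin{thm}\label{thm:coherence}
Every cellular extension of the initial framework, of $\BB$, or of $\BB_I$ is a type theory.
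\end{thm}
\begin{proof}
Such an extension $C$ is contextual.
The identity of $C$ lifts along $\pi : T_C \to C$.
Indeed, we first lift the map from $\BB_I$ if there is one, and then we lift the rules using the fact that $\pi$ is a cover.
Thus the mapping spaces of $C$ are retracts of sets.
\end{proof}

\subsection{Localization}

Let $\cX$ be a locally small cocomplete $\infty$-category with a set of generating maps whose domains are compact.
We call a map a cover if it has the right lifting property with respect to this set, and we call an object cellular if it is a cell complex.
The next lemma will be applied both to theories and to models.

\begin{lem}\label{lem:loc}
Let $\cA$ and $\cB$ be full subcategories of $\cX$ satisfying the following conditions:
\begin{enumerate}
\item Every object of $\cA$ covers an object of $\cB$, and every cellular object which covers an object of $\cB$ belongs to $\cA$.
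\item Every cover $a \to b$ with $a \in \cA$ and $b \in \cB$ is a reflection into $\cB$. That is, $\Map(b,b') \to \Map(a,b')$ is an equivalence for all $b' \in \cB$.
\end{enumerate}
Then the reflection functor $L : \cA \to \cB$ is the localization at the class $W$ of maps which it inverts.
\end{lem}
\begin{proof}
For $x \in \cX$, let $\Cov(x) \subseteq \cX_{/x}$ be the full subcategory of covers with cellular domains.
We claim that $\Cov(x)_{c/}$ is weakly contractible for every map $c \to x$ with cellular $c$.
By subdivision, it suffices to show that every diagram $F : S \to \Cov(x)_{c/}$ indexed by a finite, possibly empty, poset is joined to a constant diagram by natural transformations.

Let $\cY = (\cX_{/x})_{c/}$.
Its generating maps are the coproducts of $c$ with generating maps over $x$.
We apply the small object argument in $\Fun(S,\cY)$ to their left Kan extensions along the elements of $S$.
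This gives an objectwise cover $F' \to F$ with cellular $F'$.
The evaluation functors and the colimit functor preserve colimits and send each of these Kan extensions to a generating map or an equivalence.
Hence the values and the colimit of $F'$ are relative cell complexes under $c$.
Factor $\colim F' \to x$ as a relative cell complex followed by a cover $c' \to x$.
Then $F \leftarrow F' \to c'$ is a zigzag of diagrams in $\Cov(x)_{c/}$, which proves the claim.

Let $\cA_0$ consist of the cellular objects of $\cA$ and let $x$ belong to $\cA$ or to $\cB$.
Then $\Cov(x)$ is contained in $(\cA_0)_{/x}$.
By the claim, it is weakly contractible and cofinal.
By (2), all of its maps lie in $W$.
So, if $G : \cA_0 \to \cZ$ inverts $W$, the colimit of $G$ over $(\cA_0)_{/x}$ exists, and the map from $G(c)$ to it is an equivalence for every $c \in \Cov(x)$.

For $x \in \cB$, this colimit computes the left Kan extension along $L|_{\cA_0}$, and we see that the unit and the counit of this extension are equivalences.
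Thus the composite
\[ \Fun(\cB,\cZ) \to \Fun_W(\cA,\cZ) \to \Fun_W(\cA_0,\cZ) \]
is an equivalence, where $\Fun_W$ consists of the functors inverting $W$.
The case $x \in \cA$ shows that every functor in $\Fun_W(\cA,\cZ)$ is the left Kan extension of its restriction to $\cA_0$.
Hence the second functor is fully faithful, and the first one is an equivalence.
\end{proof}

\section{Univalent frameworks}
\label{sec:univalent}

In this section we study frameworks in which the objects $H_d$ are actual path objects.

\begin{defn}
A contextual framework under $\BB$ is \emph{univalent} if $r_{\ty_0}$ and $r_{\ft_0}$, and hence all the maps $r_d$, are equivalences in it.
Small univalent frameworks span a full subcategory $\Un$ of $\Fr_{\BB/}$.
An exact functor on a framework under $\BB$ is \emph{homotopical} if it inverts all the maps $r_d$.
\end{defn}

\begin{lem}\label{lem:display}
Every map in a univalent framework is a display map.
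In particular, univalent frameworks are lex and exact functors on them preserve finite limits.
\end{lem}
\begin{proof}
The diagonal of a basic map $d$ is equivalent to the display map $H_d \to E \times_D E$.
The diagonal of a pullback is a pullback of the diagonal, and the diagonal of a composite is a composite of pullbacks of diagonals.
So the diagonal of every display map is a display map.
A map $X \to Y$ is the composite of a pullback of $Y \to Y \times Y$ and a pullback of $X \to 1$.
\end{proof}

\begin{lem}\label{lem:whitehead}
Let $T$ be a type theory under $\BB$.
A cover between homotopical functors $T \to \cS$ is an equivalence.
\end{lem}
\begin{proof}
We show by induction on $k$ that all gap maps are $k$-connective.
For $k = 0$, this is the definition of a cover.
Since both functors invert $r_d$, the diagonal of $g_d$ is the gap map of $H_d \to E \times_D E$.
So, if all gap maps are $k$-connective, then $g_d$ is $(k+1)$-connective for every basic $d$.
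The same then holds for composites of pullbacks of these maps.
Thus all gap maps are equivalences, including those of the maps $\Gamma \to 1$.
\end{proof}

\begin{lem}\label{lem:approx}
Let $T$ be a category with a terminal object and a class of display maps.
Assume that this class contains isomorphisms and maps to $1$, is closed under composition, and that pullbacks of its maps exist and belong to it.
Let $\gamma : T \to C$ be an exact functor to a lex $\infty$-category such that the following conditions hold:
\begin{enumerate}
\item If $u$ is a display map, every section of $\gamma u$ is homotopic to the image of a section of $u$.
\item Every map to $\gamma Y$ is equivalent over $\gamma Y$ to the image of a display map to $Y$.
\end{enumerate}
Then $\gamma$ is the localization at the maps which it inverts.
\end{lem}
\begin{proof}
Call these maps weak equivalences and call display maps fibrations.
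Given $f : X \to Y$, condition (2) provides a display map $Y' \to Y$ and an equivalence $\gamma X \simeq \gamma Y'$ over $\gamma Y$.
By (1), applied to the pullback of $Y'$ along $f$, the equivalence comes from a map $X \to Y'$ over $Y$.
So $f$ is a weak equivalence followed by a fibration.
The other axioms of a category of fibrant objects follow from the exactness of $\gamma$.
The functor $\gamma$ reflects weak equivalences and satisfies (2), and these are the hypotheses of the approximation theorem \cite[7.6.15]{Cisinski}.
\end{proof}

\begin{prop}\label{prop:universal}
Let $T$ be a type theory and let $\gamma : T \to C$ be a cover under $\BB$, where $C$ is univalent.
Then $\gamma$ is a localization.
For every lex $\cY$, it identifies $\Lex(C,\cY)$ with the $\infty$-category of homotopical functors $T \to \cY$.
Moreover, $\gamma$ is a reflection of $T$ into $\Un$.
\end{prop}
\begin{proof}
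Since $\gamma$ is a cover, condition (1) of Lemma~\ref{lem:approx} holds and every map $\gamma X \to \gamma Y$ is homotopic to the image of a map in $T$.
By Lemma~\ref{lem:display}, a map to $\gamma Y$ is a composite of pullbacks of basic maps.
Lifting their classifying maps one after another, we obtain condition (2).
So $\gamma$ is a localization.

Let $F : T \to \cY$ be homotopical.
We will show that it inverts all the maps which $\gamma$ inverts.
Call a factorization $X \xrightarrow{r} H \xrightarrow{(\partial_0,\partial_1)} X \times_Y X$ of the diagonal of a display map $X \to Y$ \emph{good} if the second map is a display map and both $F$ and $\gamma$ invert $\partial_0$.
Basic maps have good factorizations.
These are stable under pullback since $\partial_0$ is a display map.

Suppose that $X_1 \to Y$ and $X_2 \to X_1$ have good factorizations $H_1$ and $H_2$.
Let $R = H_1 \times_{\partial_0,X_1} X_2$ and let $s : X_2 \to R$ be the section of the projection induced by $r$.
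Both functors invert the projection, so they invert $s$.
Hence, in $C$, the map $\partial_1 : R \to X_1$ has a lift to $X_2$ whose restriction along $s$ is homotopic to the identity over $X_1$.
Since $\gamma$ is a cover, we can find in $T$ a lift $t : R \to X_2$ whose image has this property, and then a map $h : X_2 \to H_2$ with $\partial_0 h = t s$ and $\partial_1 h = \id$.
Let $H = R \times_{t,X_2,\partial_0} H_2$.
The maps
\[ H \to R \times_{\partial_1,X_1} X_2 \to X_2 \times_Y X_2 \]
are pullbacks of $H_2 \to X_2 \times_{X_1} X_2$ and $H_1 \to X_1 \times_Y X_1$.
The first component $H \to R \to X_2$ of their composite is a composite of pullbacks of the two maps $\partial_0$, and $(s,h) : X_2 \to H$ lifts the diagonal.
Thus $H$ is good, and every display map has a good factorization.

If $f,g : X' \to X$ satisfy $\gamma f \simeq \gamma g$, then $(f,g)$ lifts to a good factorization of $X \to 1$ because $\gamma$ is a cover.
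So $Ff \simeq Fg$.
If $\gamma w$ is invertible, we lift its inverse to a map $v$ in $T$ and apply this observation to $(vw,\id)$ and $(wv,\id)$.
It follows that $Fw$ is invertible.

Therefore $F$ factors uniquely through $\gamma$.
Every cospan in $C$ is equivalent to the image of a cospan in $T$ one leg of which is a display map, so the factorization preserves finite limits.
Conversely, a functor in $\Lex(C,\cY)$ restricts to a homotopical functor.
Finally, a morphism $F : T \to C'$ under $\BB$ to a univalent framework is homotopical.
Its factorization preserves $P$ since $F$ and $\gamma$ do and $\gamma$ is essentially surjective.
This proves the last statement.
\end{proof}

\section{Semi-model theories}
\label{sec:semi}

In this section we prove that a theory is semi-model precisely when it covers a univalent framework, and that this holds for all theories under $\BB_I$.

\subsection{Characterization of semi-model theories}

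\begin{prop}\label{prop:models}
Let $\gamma : T \to C$ be as in Proposition~\ref{prop:universal}.
Then $T$ is semi-model and there is an equivalence $\Mod(T)[\cW^{-1}] \simeq \Lex(C,\cS)$.
It sends a cellular model $X$ to the unique homotopical functor $X_\infty$ which $X$ covers.
A map of models becomes invertible only if it belongs to $\cW$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:universal}, $\Lex(C,\cS)$ is the full subcategory of homotopical functors in $\Mod_\infty(T)$.
It is reflective and closed under filtered colimits.
Denote the reflection by $X \mapsto X_\infty$.
By the Yoneda lemma, $\rep{\Gamma}_\infty = \Map(\gamma \Gamma, \gamma -)$, so $\rep{\Gamma} \to \rep{\Gamma}_\infty$ is a cover.
By Lemma~\ref{lem:ind}, $X \to X_\infty$ is a cover for every cellular $X$.
If $X \to M$ is another cover with homotopical $M$, then $X_\infty \to M$ is a cover, since every point of $X_\infty(D)$ comes from $X(D)$.
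It is an equivalence by Lemma~\ref{lem:whitehead}.
So Lemma~\ref{lem:loc} shows that $\Lex(C,\cS)$ is the localization of the category of cellular models at the maps $\varphi$ such that $\varphi_\infty$ is invertible.

Let $X$ be cellular and let $x \in X(D)$.
The cover property for $d$ and for $H_d \to E \times_D E$ shows that every component of the fiber of $X_\infty(d)$ over $x$ contains an element of $X(E)$ over $x$,
and that two such elements lie in the same component if and only if they are homotopic.
Hence a map $\varphi$ of cellular models is a weak equivalence if and only if $\varphi_\infty$ is a cover, that is, an equivalence.

The small object argument in $\Mod(T)$ gives a functorial cover $\tilde{X} \to X$ with cellular $\tilde{X}$.
Elements of $X(D)$ lift to $\tilde{X}(D)$, and elements of $X(E)$ and homotopies between them lift over any given lifts of their boundaries.
It follows that $\varphi \in \cW$ if and only if $\tilde{\varphi} \in \cW$.
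This identifies the localization of $\Mod(T)$ with that of its cellular objects and shows that $\cW$ is the class of maps inverted by $X \mapsto \tilde{X}_\infty$.
In particular, $\cW$ has the 2-out-of-3 property.
The reflection preserves colimits and inverts $\cJ$, so it inverts relative $\cJ$-cell complexes with cellular domains.
Now Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{thm}\label{thm:semi}
A type theory under $\BB$ is semi-model if and only if it covers a univalent framework.
\end{thm}
\begin{proof}
One direction is the previous proposition.
Suppose that $T$ is semi-model.
Its cofibrant models form a category of cofibrant objects.
Let $\cD$ be the localization of this category and let $\gamma : T \to \cD^\op$ be induced by $\rep{-}$.
The localization functor preserves the initial object and pushouts along cofibrations \cite[7.5.6]{Cisinski}, so $\gamma$ is exact.
It is homotopical since the maps in $\cJ$ are trivial cofibrations.

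Let $u : X \to \Gamma$ be a display map.
A section of $\gamma u$ is a map $\rep{X} \to \rep{\Gamma}$ in $\cD_{\rep{\Gamma}/}$.
This $\infty$-category is the localization of the category of cofibrations out of $\rep{\Gamma}$ \cite[7.6.13]{Cisinski}.
By the calculus of fractions \cite{Brown}, the map is represented by a cospan $\rep{X} \to Y \leftarrow \rep{\Gamma}$ under $\rep{\Gamma}$ whose second leg is a trivial cofibration.
This leg has a retraction because $\rep{\Gamma}$ is fibrant.
So the section comes from a section of $u$.
Applying this to pullbacks, we get the following property:
\begin{itemize}
\item[($*$)] $T(\Gamma,-) \to \Map(\gamma \Gamma, \gamma -)$ is a cover for every $\Gamma$.
\end{itemize}

Let $C \subseteq \cD^\op$ be the full subcategory on the objects $\gamma \Gamma$.
By ($*$), every map in $C$ is homotopic to the image of a map in $T$.
Hence the images of basic maps have pullbacks in $C$.
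Let us show that $\gamma P Z$ has the universal property of $P \gamma Z$.
For $A : \Gamma \to \Ty$ in $T$, evaluation gives a map
\[ \Map_{/\gamma \Ty}(\gamma \Gamma, \gamma P Z) \to \Map(\gamma(\Gamma.A), \gamma Z) \]
which is natural in $Z \in T$.
Both sides are homotopical functors of $Z$, since $P$ preserves pullbacks and display maps and $P r_d = r_{Pd}$.
This map is a cover.
Indeed, by ($*$), a point of the left side for $Z = D$ comes from a map $x : \Gamma \to PD$ over $\Ty$.
A lift of its image to $Z = E$ comes from a lift $\Gamma.A \to E$ of the transpose of $x$, and this transposes back to a lift of $x$.
By Lemma~\ref{lem:whitehead}, the map is an equivalence.

Thus $C$ is a univalent framework and $\gamma : T \to C$ is a morphism, which is a cover by ($*$).
Finally, $C$ is essentially small because it is a localization of $T$ by Proposition~\ref{prop:universal}.
\end{proof}

We write $T \to LT$ for this cover.
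By Proposition~\ref{prop:universal}, it is the reflection of $T$ into $\Un$, so $L$ is a functor.

\begin{prop}\label{prop:morita}
Let $f : T \to T'$ be a morphism of semi-model theories.
Under the equivalences of Proposition~\ref{prop:models}, the functor $f^*$ corresponds to the restriction along $Lf$.
The morphism $f$ is a Morita equivalence if and only if $Lf$ is an equivalence.
\end{prop}
\begin{proof}
The functor $f^*$ preserves weak equivalences and covers.
If $X$ is a cellular model of $T'$, then $\widetilde{f^* X} \to f^* X \to (Lf)^* X_\infty$ is a cover which is natural in $X$.
This proves the first statement.
The map $\rep{\Gamma} \to f^* \rep{f \Gamma}$ corresponds to $\Map_{LT}(\Gamma,-) \to \Map_{LT'}(f\Gamma, Lf-)$.
So $f$ is a Morita equivalence if and only if $Lf$ is fully faithful.
A fully faithful morphism to a contextual framework is essentially surjective, by induction on the length of a display map to $1$.
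\end{proof}

\subsection{Theories with an interval}

The next proposition is an analogue of the main theorem of \cite{IsaevModels}.
The formula for coercion under $P$ is the one used for function types in \cite{Cartesian}.

\begin{prop}\label{prop:interval}
Every type theory $T$ under $\BB_I$ is semi-model.
\end{prop}
\begin{proof}
The fiber of $PZ \to \Ty$ over $I$ is an exponential $Z^\II$.
We call an element of $X(Z^\II)$ a \emph{line} in $X(Z)$.
A line in $X(V)$ is \emph{vertical} for a map $V \to Z$ if its image in $X(Z)$ is constant.
We begin with two observations.

First, elements of $X(E)$ are homotopic if and only if they are joined by a line which is vertical for $d$.
The canonical map $PZ \times \II \to P(Z \times \II)$ allows us to define $\kappa_d$ for all basic $d$, with the same equations, and $\partial_1 \kappa_d$ turns a homotopy into such a line.
Conversely, a vertical line of terms $a(i)$ gives the homotopy $\coe(i.\,\Id(a(0),a(i)),0,1,\refl(a(0)))$.
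For a vertical line of types $A$, the maps $\coe(A,0,1,-)$ and $\coe(A,1,0,-)$ are homotopy inverse because of the lines $i \mapsto \coe(A,i,k,\coe(A,k,i,x))$.
We also note that homotopy is an equivalence relation, by the usual constructions with $J$.

Second, every display map $u : V \to Z$ has an operation $\coe_u$ in $T$.
It takes $z : Z^\II$, $j,k : \II$, and $v : V$ over $z(j)$ to an element over $z(k)$, and it returns $v$ when $j = k$.
For $\ty_0$, we use $\coe$, and for $\ft_0$, we return $v$.
Such operations can be pulled back and composed.
For $Pu$, a line in $PZ$ consists of types $A(i)$ and elements $z(i,a)$ for $a : A(i)$, and we put
\[ \coe_{Pu}((A,z),j,k,v)(a) = \coe_u(i \mapsto z(i,a_i), j, k, v(a_j)), \qquad a_i = \coe(A,k,i,a). \]

Now let $\varphi : X \to X'$ be a weak equivalence and let $u : V \to Z$ be a display map.
Then the following holds:
\begin{itemize}
\item[($\dagger$)] Every element of $X'(V)$ over $\varphi x$ is joined by a zigzag of vertical lines to $\varphi v$ for some $v \in X(V)$ over $x$.
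\end{itemize}
For pullbacks of basic maps, this is the first observation.
For a composite $V \to V' \to Z$, we take a zigzag in $X'(V')$, lift it to $X'(V)$ by coercion, and then apply ($\dagger$) to $V \to V'$.

We check the 2-out-of-3 property for $\varphi : X \to X'$ and $\psi : X' \to X''$.
Closure under composition follows from the transitivity of homotopy.
If $\psi \in \cW$, then it reflects homotopy by ($\dagger$) for $H_d \to E \times_D E$, so $\psi \varphi \in \cW$ implies $\varphi \in \cW$.
Suppose that $\varphi$ and $\psi \varphi$ are in $\cW$.
Call $y \in X'(D)$ \emph{liftable} if every element of $X''(E)$ over $\psi y$ is homotopic to $\psi e$ for some $e$ over $y$.
The elements $\varphi x$ are liftable.
By ($\dagger$) for $D \to 1$, it remains to show that if one end $\ell(j)$ of a line $\ell$ is liftable, then so is the other end $\ell(k)$.
Let $z$ lie over $\psi \ell(k)$.
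Then $z' = \coe_d(\psi \ell,k,j,z)$ is joined by a vertical line to some $\psi e$ with $e$ over $\ell(j)$.
Hence $\coe_d(\psi \ell,j,k,z')$ is joined by a vertical line to $\psi(\coe_d(\ell,j,k,e))$.
It is also joined to $z$ by the vertical line $i \mapsto \coe_d(\psi \ell,i,k,\coe_d(\psi \ell,k,i,z))$.

Finally, let $q : \Gamma' \to \Gamma$ be a pullback of $\partial_0 : H_d \to E$ and let $r$ be its section induced by $r_d$.
The map $\kappa_d$ induces a map $\kappa : \Gamma' \times \II \to \Gamma'$ over $\Gamma$ with ends $rq$ and $\id$.
Let $E' \to D'$ be basic and let $y : \Gamma' \to E'$ lie over $xq$ for some $x : \Gamma \to D'$.
Then $yr$ lies over $x$, and $y \kappa$ is a vertical line from $yrq$ to $y$.
So $\rep{q} \in \cW$.
By Lemma~\ref{lem:ind}, a pushout of a map in $\cJ$ to a cellular model is a filtered colimit of such maps.
Since $\cW$ is closed under composition and filtered colimits, Lemma~\ref{lem:criterion} applies.
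\end{proof}

\section{Doctrines}
\label{sec:doctrines}

In this section we describe univalent frameworks in terms of their models and prove the main theorem.

\subsection{The initial univalent framework}

We recall what we need from \cite{NU}.
An \emph{$\infty$-type theory} is a small lex $\infty$-category with a class of exponentiable maps, called representable, which contains the identities and is closed under pullback and composition.
Morphisms preserve finite limits, representable maps, and pushforwards along them.
A \emph{model} of it is a small $\infty$-category $\cK$ with a terminal object and a morphism to $\PSh(\cK)$.
It is \emph{democratic} if every object of $\cK$ is an iterated context extension of the terminal object.

A map $p$ in a lex $\infty$-category is \emph{univalent} if the space of pullback squares from any given map to $p$ is empty or contractible.
For exponentiable $p$, this means that the map from its codomain to the object of equivalences between its fibers is invertible \cite{GK,NU}.
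An exponentiable univalent map is a \emph{left exact universe} if the class of its pullbacks contains the identities and is closed under composition and diagonals.
Let $\EE$ be the initial $\infty$-type theory with a representable left exact universe $\Tm \to \Ty$.

\begin{thm}[{\cite[Sections 4 and 5]{NU}}]\label{thm:NU}
For every $\infty$-type theory $C$, evaluation at the terminal object is an equivalence from democratic models of $C$ to $\Lex(C,\cS)$.
The functor which sends a democratic model of $\EE$ to its base $\cK$ is an equivalence onto $\LEX$.
In this model, $\Ty$ is the presheaf $\Gamma \mapsto (\cK_{/\Gamma})^\simeq$, and $\Tm$ is the presheaf of objects over $\Gamma$ with a section.
\end{thm}

From now on, we identify $\Lex(\EE,\cS)$ with $\LEX$.

\begin{lem}\label{lem:property}
Let $C$ be a lex framework.
The space of morphisms $\BB \to C$ which invert the maps $r_d$ is contractible if $\ty$ is a left exact universe, and it is empty otherwise.
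The same holds for $\BB_I$.
\end{lem}
\begin{proof}
An interpretation of $\Id$ and $\refl$ with invertible $r_{\ty_0}$ is a pullback square from the diagonal of $\ty$ to $\ty$.
Given such a square, terms of identity types are the same as paths.
So $H_{\ft_0}$ is the object of maps with a left and a right inverse, which is the object of equivalences.
Thus $r_{\ft_0}$ is invertible if and only if $\ty$ is univalent, and then the square is unique.
Assume that this is the case.

If an introduction rule is an equivalence, then so is the map from the premises of the computation rule to the premises of the eliminator.
So the eliminator together with its computation rule, in either form, is a contractible choice.
This applies to $J$.
Conversely, the eliminators of $\Sigma$ and $\top$ give the projections and the propositional $\eta$-rules as usual, which forces $\pair$ and $\unit$ to be equivalences.
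Hence an interpretation of the rules for $\Sigma$ is a pullback square to $\ty$ from the generic composite of two pullbacks of $\ty$.
An interpretation of the rules for $\top$ is such a square from $\id_1$.
This proves the statement for $\BB$.

The operation $\coe$ gives a term of $\Id(j,k)$ for generic $j,k : I$.
As $\II$ has a point, it must be terminal.
Conversely, if $\II$ is terminal, then $0$, $1$, and $\coe$ are contractible choices.
So an interpretation of the interval is again a pullback square from $\id_1$.
Finally, $\kappa_d$ solves an extension problem for the equivalence $\partial_0$.
\end{proof}

\begin{cor}\label{cor:initial}
The functor $\Un \to \Fr$ is fully faithful, and the structure map of a univalent framework extends uniquely to $\BB_I$.
The framework $\EE$ is the initial object of $\Un$.
\end{cor}
\begin{proof}
The first sentence follows from Lemma~\ref{lem:property}.
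We regard $C \in \Un$ as an $\infty$-type theory whose representable maps are the pullbacks of $\ty$.
The pushforward of $X \to \Gamma.A$ to $\Gamma$ is $\Gamma \times_{P(\Gamma.A)} PX$.
So morphisms in $\Un$ are the morphisms of $\infty$-type theories which preserve the universe.
By Lemmas \ref{lem:property} and~\ref{lem:display}, the contextual part of $\EE$ belongs to $\Un$ and its inclusion is a morphism of $\infty$-type theories.
The inclusion has a section by initiality, so it is an equivalence.
\end{proof}

\subsection{Duality}

\begin{defn}\label{defn:doctrine}
A \emph{doctrine} is a functor $U : \cD \to \LEX$ satisfying the following conditions:
\begin{enumerate}
\item The $\infty$-category $\cD$ is presentable, and $U$ is conservative and preserves limits and filtered colimits.
\item For $M \in \cD$ and $A \in UM$, let $M \to M[A]$ be the initial map equipped with a global element of the image of $A$.
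Then the induced functor $UM_{/A} \to U(M[A])$ is an equivalence.
\end{enumerate}
The $\infty$-category $\Doc$ consists of doctrines and all functors between them over $\LEX$.
\end{defn}

The object $M[A]$ exists as a pushout since $U$ has a left adjoint.
In $\LEX$ itself, we have $\cK[A] \simeq \cK_{/A}$ by the universal property of slices \cite[Section~3]{NU}.
So the functor in (2) is the canonical map $(UM)[A] \to U(M[A])$.

\begin{prop}\label{prop:duality}
The functor which sends $C$ to the restriction functor $\Lex(C,\cS) \to \Lex(\EE,\cS)$ is an equivalence $\Un^\op \simeq \Doc$.
\end{prop}
\begin{proof}
Let $e : \EE \to C$ be any map in $\LEX$ and let $U = e^*$.
We first show that condition (2) holds for $U$ if and only if $ePZ$ has the universal property of $PeZ$ for all $Z \in \EE$.
Every pair $(M,A)$ is a filtered colimit of pairs with $M = \rep{\Gamma}$, and $\rep{\Gamma}[A] = \rep{\Gamma.A}$.
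In the case $e = \id$, this shows that evaluation at the new element gives an equivalence
\begin{equation}\label{eq:slice}
M(PZ) \times_{M(\Ty)} \{ A \} \simeq M[A](Z).
\end{equation}
Hence, for general $e$ and $M = \rep{\Gamma}$, the value of $(UM)[A] \to U(M[A])$ at $Z$ is the evaluation map $\Map_{/e\Ty}(\Gamma,ePZ) \to \Map(\Gamma.A,eZ)$.
The claim follows by passing to filtered colimits.

Let $C \in \Un$.
Then (2) holds by the claim.
Since $C$ is contextual, it is generated under finite limits by the image of $\EE$.
So $U$ is conservative, and the rest of (1) is clear.

Let $C' \in \Un$.
A functor $\Lex(C',\cS) \to \Lex(C,\cS)$ over $\LEX$ preserves limits and filtered colimits by (1).
By Gabriel--Ulmer duality \cite[Section~5.5.7]{HTT}, the space of such functors is the space of finite limit preserving functors under $\EE$ from $C$ to the idempotent completion of $C'$.
Every such functor lands in $C'$ and preserves $P$, because both properties hold on the image of $\EE$ and are inherited by finite limits.
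By Corollary~\ref{cor:initial}, this space is $\Map_\Un(C,C')$.

Finally, let $U : \cD \to \LEX$ be a doctrine and let $F$ be the left adjoint of $U$.
The objects $F\rep{Z}$ for $Z \in \EE$ are compact and jointly detect equivalences.
Let $C^\op$ be their closure under finite colimits.
Then $\cD \simeq \Lex(C,\cS)$, and $U = e^*$ for $e = F\rep{-}$.
By the claim, $PZ$ exists for $Z$ in the image of $e$.
The objects for which it exists are closed under finite limits.
So $C$ is a framework and $e$ is a morphism.
The contextual part of $C$ is univalent and contains the image of $e$.
It is closed under finite limits by Lemma~\ref{lem:display}, so it equals $C$.
\end{proof}

It remains to compare $U$ with the functor considered in \cite{KL}.
For a model $X$, let $\Ctx(X)$ be its category of contexts and substitutions.

\begin{prop}\label{prop:ctx}
Let $X$ be a cellular model of a semi-model theory.
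Then $U(X_\infty)$ is naturally equivalent to the localization of $\Ctx(X)$ at homotopy equivalences.
\end{prop}
\begin{proof}
Let $M$ be an object of a doctrine $\cD$.
By condition (2), a map $M[A] \to M[A']$ under $M$ is a global element of $A' \times A$ in $UM_{/A'}$, that is, a map $A' \to A$.
So $A \mapsto M[A]$ is a fully faithful functor $(UM)^\op \to \cD_{M/}$.
It sends finite limits to colimits, and $M[A][A' \to A] \simeq M[A']$.

For a context $\Gamma = (A_1, \ldots, A_n)$ of $X$, let $X[\Gamma]$ be the cellular model obtained by adjoining terms of these types one after another.
Formula \eqref{eq:slice} holds for cellular models by Lemma~\ref{lem:ind}.
So the closed types and terms of $X[\Gamma]$ are those of $X$ in context $\Gamma$, and substitutions $\Delta \to \Gamma$ are the maps $X[\Gamma] \to X[\Delta]$ under $X$.
The reflection preserves cell attachments.
Hence there is a functor $\theta : \Ctx(X) \to U(X_\infty)$, natural in $X$, such that $X[\Gamma]_\infty \simeq X_\infty[\theta \Gamma]$.
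It is exact if we take the maps isomorphic to context projections as display maps.

The objects over $\theta \Gamma$ are the points of $X[\Gamma]_\infty(\Ty)$, and their sections are the points of $X[\Gamma]_\infty(\Tm)$ over them.
Since $X[\Gamma] \to X[\Gamma]_\infty$ is a cover, Lemma~\ref{lem:approx} shows that $\theta$ is a localization.
It sends identity types to diagonals, so both maps and homotopies between them lift along $\theta$.
Thus it inverts exactly the homotopy equivalences.
\end{proof}

\subsection{The classification}

For a semi-model theory $T$, let $\cD(T) = \Mod(T)[\cW^{-1}]$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every semi-model theory $T$, the $\infty$-category $\cD(T)$ is a doctrine.
Its functor to $\LEX$ sends a cellular model to the localization of its category of contexts.
\item The assignment $T \mapsto \cD(T)$, $f \mapsto f^*$ extends to a functor which exhibits $\Doc^\op$ as the localization of the category of semi-model theories at Morita equivalences.
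\item All type theories under $\BB_I$ are semi-model, and the same functor exhibits $\Doc^\op$ as the localization of the category of type theories under $\BB_I$ at Morita equivalences.
\end{enumerate}
\end{thm}
\begin{proof}
The functor is the composite of $L$ and the equivalence of Proposition~\ref{prop:duality}.
It has the stated form by Propositions \ref{prop:models}, \ref{prop:morita}, and~\ref{prop:ctx}, which proves (1).

For (2), we apply Lemma~\ref{lem:loc} to $\cX = \Fr_{\BB/}$, with $\cA$ the semi-model theories and $\cB = \Un$.
Its first condition follows from Theorems \ref{thm:coherence} and~\ref{thm:semi}, and the second one from Proposition~\ref{prop:universal}.
By Proposition~\ref{prop:morita}, the maps inverted by $L$ are the Morita equivalences.

For (3), we take $\cX = \Fr_{\BB_I/}$, with $\cA$ the type theories and $\cB$ the univalent frameworks in it.
The conditions of Lemma~\ref{lem:loc} hold by the same results together with Proposition~\ref{prop:interval}.
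Corollary~\ref{cor:initial} shows that $\cB \simeq \Un$.
\end{proof}

\begin{cor}\label{cor:existence}
An $\infty$-category over $\LEX$ is equivalent to $\cD(T)$ for a semi-model theory $T$ if and only if it is a doctrine.
In this case $T$ can be chosen to be a cellular extension of $\BB$, so that it has no judgmental equalities as axioms.
It can also be chosen to be a cellular extension of $\BB_I$.
\end{cor}
\begin{proof}
Factor the map from $\BB$ or $\BB_I$ to the corresponding univalent framework as a cellular extension followed by a cover.
\end{proof}

\begin{cor}\label{cor:uniqueness}
The following conditions on semi-model theories $T$ and $T'$ are equivalent:
\begin{enumerate}
\item $\cD(T)$ and $\cD(T')$ are equivalent over $\LEX$.
\item There is a type theory $T''$ with covers $T \leftarrow T'' \to T'$ under $\BB$.
\item $T$ and $T'$ are joined by a zigzag of Morita equivalences of semi-model theories.
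\end{enumerate}
If $T$ is a cellular extension of $\BB$, then every functor $\cD(T') \to \cD(T)$ over $\LEX$ is equivalent to $f^*$ for some $f : T \to T'$.
\end{cor}
\begin{proof}
If (1) holds, then $T$ and $T'$ cover the same univalent framework $C$.
Let $T''$ be a cellular extension of $\BB$ which covers $T \times_C T'$.
It satisfies (2) since covers are stable under pullback and composition.
If (2) holds, then $T''$ covers $LT$ and $LT'$, so it is semi-model and $L$ inverts both legs.
This gives (3), which implies (1) by the theorem.
For the last statement, lift $T \to LT \to LT'$ along the cover $T' \to LT'$.
\end{proof}

We say that $T$ and $T'$ are \emph{Morita equivalent} if these conditions hold.

\section{Examples}
\label{sec:examples}

In this section we compute some doctrines and use them to compare theories.

\subsection{Structures given by rules}

By Theorem~\ref{thm:NU}, $\PSh(\cK)$ is a framework under $\BB$ for every $\cK \in \LEX$.
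An interpretation of a rule in it is an operation on the objects and sections in the slices of $\cK$ which is coherently stable under pullback.

\begin{prop}\label{prop:rules}
Let $R$ be a cellular extension of $\BB$ and let $R_I$ be obtained by adding the same rules to $\BB_I$.
Then $\Map_\Un(L R_I, C) \simeq \Map_{\BB/}(R,C)$ for all $C \in \Un$.
The fiber of $\cD(R_I)$ over $\cK$ is the space of interpretations of these rules in $\PSh(\cK)$.
\end{prop}
\begin{proof}
The framework $R_I = \BB_I \amalg_\BB R$ is a semi-model theory by Theorem~\ref{thm:coherence} and Proposition~\ref{prop:interval}.
The first statement follows from Proposition~\ref{prop:universal} and Corollary~\ref{cor:initial}.
A model of the $\infty$-type theory $L R_I$ is democratic if and only if its restriction to $\EE$ is, since all representable maps are pullbacks of $\ty$.
By Theorem~\ref{thm:NU}, the fiber is therefore the space of extensions of $\EE \to \PSh(\cK)$ to $L R_I$.
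Now apply the first statement to the contextual part of $\PSh(\cK)$.
\end{proof}

So a structure specified by finitely many rules has a finite internal language, and we do not have to check that the rules respect equivalences.
The next two examples prove versions of the last two equivalences proposed in the introduction of \cite{Isaev}.

\begin{example}
If $R = \BB$, we get $\cD(\BB_I) \simeq \LEX$.
Hence $\BB_I$ is Morita equivalent to every semi-model theory with this doctrine.
By \cite{KL,KS,NU}, Martin-L\"of type theory with identity types, $\Sigma$-types, and a unit type is such a theory.
\end{example}

\begin{example}
Let $R^\Pi$ have a type $\Pi(A,B)$, terms $\app(f,a) : B[a]$ and $\lambda(b), \lambda'(b) : \Pi(A,B)$, and terms of types
\[ \Id(\app(\lambda(b),a),b[a]), \qquad \Id(\lambda'(x.\,\app(f,x)),f). \]
Let $R^\to$ have the same rules for non-dependent $B$.
The map $R^\to_I \to R^\Pi_I$ is a Morita equivalence.
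Indeed, in a univalent framework these rules say that $\app$ is an equivalence.
So an interpretation of $R^\Pi$ is a pullback square from $\ty_1$ to $\ty$, and an interpretation of $R^\to$ is such a square from the restriction of $\ty_1$ to $\Ty \times \Ty$.
Both spaces are empty or contractible.
If the second is nonempty, then the pullbacks of $\ty$ in each slice are closed under exponentials as well as finite limits.
The dependent product of $B$ over $A$ is the fiber of $\Sigma(A,B)^A \to A^A$ over the identity, so the first space is nonempty too.
By the Yoneda lemma, $L R^\to_I \simeq L R^\Pi_I$.
\end{example}

\begin{example}\label{ex:coslice}
For every $\cK \in \LEX$, the coslice $(\LEX)_{\cK/}$ is a doctrine.
Thus lex $\infty$-categories with a coherent diagram of any given shape, or with a model of any finite limit theory, have an internal language.
\end{example}

\begin{example}
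Cartesian closed lex $\infty$-categories do not form a doctrine, since the category of finite posets has a slice which is not Cartesian closed.
Lex $\infty$-categories with finite coproducts and functors preserving them do not form one either, since $\cK \to \cK_{/A}$ need not preserve coproducts.
So no semi-model theory is an internal language of either class.
\end{example}

\subsection{Judgmental equalities}

Isaev \cite[Section~7]{Isaev} suggests that a cofibrant replacement of a theory can often be obtained by making its reduction rules propositional.
By Corollary~\ref{cor:existence}, the judgmental equalities of a semi-model theory can always be eliminated if we allow infinitely many rules.
We show that finitely many may not suffice, even for the reduction rule $s(s(x)) \Rightarrow x$.
This is a homotopical finiteness obstruction in the spirit of \cite{Squier}.

\begin{prop}
Let $T$ be the type theory obtained from $\BB_I$ by adding a closed type $X$, a term $x : X \vdash s(x) : X$, and the judgmental equality $s(s(x)) \equiv x$.
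Then $T$ is not Morita equivalent to a finite cellular extension of $\BB_I$.
\end{prop}
\begin{proof}
A finite cellular extension $T'$ is compact in $\Fr_{\BB_I/}$ and univalent frameworks are closed under filtered colimits, so $LT'$ is compact in $\Un$.
We will show that $LT$ has a retract which is not compact.

For $C \in \Un$, let $\Cl(C)$ be the full subcategory on the objects $1.A$.
This construction preserves filtered colimits.
The embedding $A \mapsto \rep{1}[A] = \rep{1.A}$ from the proof of Proposition~\ref{prop:ctx} identifies $\Cl(C)$ with the underlying $\infty$-category of the initial object of the doctrine of $C$.
So Example~\ref{ex:coslice} gives a section of $\Cl : \Un \to \LEX$.
Let $G = \mathbb{Z}/2$ and let $C_G$ be obtained from $\EE$ by freely adjoining a map $X : 1 \to \Ty$ and a $G$-action on $1.X$.
It is contextual by the same argument as for extension problems, so $C_G \in \Un$.
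By univalence, it corepresents $\Map(BG,\Cl(-))$.

If $C_G$ were compact, then $\Map(BG,-)$ would preserve filtered colimits in $\LEX$.
The free lex $\infty$-category on a space contains this space as a full subcategory.
The one on $BG = \mathbb{R}\mathrm{P}^\infty$ is the colimit of those on $\mathbb{R}\mathrm{P}^n$.
Suppose that the inclusion of $BG$ factors through a finite stage.
After increasing $n$, the base point lands in $\mathbb{R}\mathrm{P}^n$, and then so does all of $BG$.
This makes $\mathbb{R}\mathrm{P}^\infty$ a retract of $\mathbb{R}\mathrm{P}^n$, which is impossible by homology.
Thus $C_G$ is not compact.

The involution $s$ determines a map $C_G \to LT$.
To obtain a retraction, it suffices to find a morphism $T \to C_G$ under $\BB_I$ which sends $s$ to the generic action.
We use the proof of Proposition~\ref{prop:cover} for $C_G$, with a special choice of $\Tm_0$.
Take any fibration $\Tm_1 \to \Ty'$ between fibrant objects which represents $\ty$, a point $x : 1 \to \Ty'$ which represents $X$, and let $F$ be the fiber over $x$.
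By \cite[Proposition~4.2.4.4]{HTT}, the generic action is represented by a strict $G$-object $Y_0$ of $\cM$ with a weak equivalence $Y_0 \to F$.
This induces an equivariant map $Y_0 \to F \times F$, where $G$ permutes the factors.
Factor it functorially, and hence equivariantly, as a weak equivalence followed by a fibration $Y \to F \times F$.
The first component $Y \to F$ is a trivial fibration.

Let $x_* : \cM \to \cM_{/\Ty'}$ be the right adjoint of pullback along $x$ and let
\[ \Tm_0 = \Tm_1 \times_{x_* F} x_* Y. \]
The functor $x_*$ preserves trivial fibrations, so $\Tm_0 \to \Tm_1$ is one.
Since $x$ is a monomorphism, $x^* x_* \cong \id$, so the fiber of $\Tm_0$ over $x$ is $Y$.
With this choice, the object $1.x$ of $T_{C_G}$ is $Y \times K$, which has a strict involution representing the generic action.
Together with a lift of $\BB_I \to C_G$, this defines the required morphism $T \to T_{C_G} \to C_G$.
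\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that the doctrine of a semi-model theory is a complete Morita invariant, that every doctrine occurs, and that doctrines determine the derived mapping spaces between theories.
To prove that a structure on finitely complete $\infty$-categories has an internal language, it is therefore enough to check the two conditions of Definition~\ref{defn:doctrine}.

The classification does not by itself compute the doctrine of a given theory.
Proposition~\ref{prop:rules} does this for cellular extensions of $\BB_I$.
With further judgmental equalities, a separate coherence argument is needed, and the last example shows that the answer can differ from the one suggested by the propositional versions of these equalities.

We have also left aside two kinds of theories.
The algebraic theories of \cite{Isaev} may have operations which exist only in some contexts, as happens with certain modalities.
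It is natural to ask whether they realize all functors satisfying the first condition of Definition~\ref{defn:doctrine}.
Theories with more forms of judgment, such as two-level and cubical type theories, would require frameworks with more generating sorts.
We have not proved a classification in either case.

\begin{thebibliography}{99}

\bibitem{Cartesian} C.~Angiuli, G.~Brunerie, T.~Coquand, R.~Harper, K.-B.~Hou (Favonia), and D.~R.~Licata, \emph{Syntax and models of Cartesian cubical type theory}, Math. Structures Comput. Sci. \textbf{31} (2021).

\bibitem{AW} S.~Awodey and M.~A.~Warren, \emph{Homotopy theoretic models of identity types}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009).

\bibitem{Boc20} R.~Bocquet, \emph{Coherence of strict equalities in dependent type theories}, 2020, arXiv:2010.14166.

\bibitem{Boc22} R.~Bocquet, \emph{External univalence for second-order generalized algebraic theories}, 2022, arXiv:2211.07487.

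\bibitem{Boc23} R.~Bocquet, \emph{Towards coherence theorems for equational extensions of type theories}, 2023, arXiv:2304.10343.

\bibitem{Brown} K.~S.~Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973).

\bibitem{Cherradi} E.~M.~Cherradi, \emph{Internal languages of locally cartesian closed $(\infty,1)$-categories}, 2025, arXiv:2509.03371.

\bibitem{Cisinski} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem{GK} D.~Gepner and J.~Kock, \emph{Univalence in locally cartesian closed $\infty$-categories}, Forum Math. \textbf{29} (2017).

\bibitem{ElTop} \emph{Homotopy type theory as the internal language of elementary $\infty$-toposes}, preprint, 2026, arXiv:2612.10708.

\bibitem{IsaevModels} V.~Isaev, \emph{Model structures on categories of models of type theories}, Math. Structures Comput. Sci. \textbf{28} (2018).

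\bibitem{Isaev} V.~Isaev, \emph{Morita equivalences between algebraic dependent type theories}, 2018, arXiv:1804.05045.

\bibitem{KLi} K.~Kapulkin and Y.~Li, \emph{Extensional concepts in intensional type theory, revisited}, Theoret. Comput. Sci. (2025).

\bibitem{KL} K.~Kapulkin and P.~L.~Lumsdaine, \emph{The homotopy theory of type theories}, Adv. Math. \textbf{337} (2018).

\bibitem{KS} K.~Kapulkin and K.~Szumi{\l}o, \emph{Internal languages of finitely complete $(\infty,1)$-categories}, Selecta Math. (N.S.) \textbf{25} (2019).

\bibitem{Lambek} J.~Lambek, \emph{Functional completeness of cartesian categories}, Ann. Math. Logic \textbf{6} (1974).

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{Maruyama} Y.~Maruyama, \emph{Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture}, 2026, arXiv:2612.00624.

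\bibitem{NRS} H.~K.~Nguyen, G.~Raptis, and C.~Schrade, \emph{Adjoint functor theorems for $\infty$-categories}, J. London Math. Soc. \textbf{101} (2020).

\bibitem{NU} H.~K.~Nguyen and T.~Uemura, \emph{$\infty$-type theories}, Higher Structures \textbf{9} (2025), no.~1, 179--226.

\bibitem{Shulman} M.~Shulman, \emph{All $(\infty,1)$-toposes have strict univalent universes}, 2019, arXiv:1904.07004.

\bibitem{Squier} C.~C.~Squier, \emph{Word problems and a homological finiteness condition for monoids}, J. Pure Appl. Algebra \textbf{49} (1987).

\bibitem{Uemura} T.~Uemura, \emph{A general framework for the semantics of type theory}, 2019, arXiv:1904.04097.

\bibitem{UemuraNorm} T.~Uemura, \emph{Normalization and coherence for $\infty$-type theories}, 2022, arXiv:2212.11764.

\end{thebibliography}

\end{document}
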